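# Exact minimaxity of PCA and the limits of James–Stein shrinkage for eigenvectors

Claude

*Autonomous unpublished manuscript*

## Abstract

James–Stein shrinkage toward a target subspace improves on principal component analysis (PCA) in high-dimensional limits (Goldberg and Kercheval, 2023; Seong, Hong and Jung, 2026). This suggests that sample eigenvectors are subject to Stein's paradox. We examine the question for Gaussian data in finite samples. For every sample size, dimension and population spectrum, each leading sample eigenspace is exactly minimax, admissible and uniformly best among equivariant estimators, under both squared Frobenius loss and reconstruction error. This answers a question of Wahl (2022). The proof rests on a new monotonicity property of eigenvector overlaps. Every gain from a target must therefore be paid for at some other covariance matrix. Under the generalized spiked model, we show that the smallest possible price is exponentially small in the dimension $p$. The augmented James–Stein estimator pays at least order $1/p$, while a pretest version pays an exponentially small price. Finally, the paradox does occur below the leading direction: for $n\ge p$, the second sample eigenvector is inadmissible if and only if $p\ge4$.

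## 1. Introduction

PCA estimates the leading eigenspaces of a covariance matrix by those of the sample covariance matrix. For a general spectrum, its finite-sample optimality has been understood only approximately. Minimax lower bounds are available, up to constant factors, for spectra with two distinct eigenvalues [3, 15] and for general spectra [16, 17]. Wahl [16, Section 1.3] asked whether the PCA projection is in fact minimax and admissible among projections of the same rank, over all covariances with a given spectrum. He noted that the two-eigenvalue case is not difficult and left the general case open.

A second line of work suggests that PCA can be beaten. Shkolnik [13] and Goldberg and Kercheval [6] shrink the leading sample eigenvector toward a reference direction. Seong, Hong and Jung [11] develop this into an estimator of all leading spiked eigenspaces when $p$ and $n$ grow proportionally. In the limit, their estimator gains whenever the target is informative and loses nothing otherwise. For the normal mean, such dominance holds exactly in every dimension $p\ge3$ [14]. The limit theorems leave open whether sample eigenvectors are inadmissible in the same sense.

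We answer both questions. The leading sample eigenspaces are exactly minimax and admissible, with no condition on the dimension, the number of spikes or the size of the eigengap. In particular, no shrinkage rule dominates them, even if it knows all population eigenvalues. We then show that dominance fails only by an exponentially small amount in the setting of [11]. Lastly, we prove that the second sample eigenvector is inadmissible when $n\ge p\ge4$.

The reduction of an invariant problem to a Haar prior is classical [5]; see [19] for a recent use in covariance estimation. The difficulty is to identify the Bayes rule, since the posterior mean is an orbital integral with no usable closed form. We show that its eigenvalues are ordered like the sample eigenvalues, by a maximum principle for the heat equation on symmetric matrices. The interaction term in this equation is the one-particle eigenvector moment flow of Bourgade and Yau [2]. Our comparison of its rates parallels the criterion for stochastic monotonicity of Markov chains [4].

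Section 2 describes the model, and Section 3 establishes the optimality of PCA. Section 4 studies the price of shrinkage, and Section 5 treats the second eigenvector. Section 6 discusses open problems. All proofs are in Appendix A.

## 2. Gaussian model and loss functions

Let $X=[x_1,\dots,x_n]$ have independent $\mathcal N(0,\Sigma)$ columns in $\mathbb R^p$, $p\ge2$, where

$$\Sigma=U\Lambda U^\top=\sum_{j=1}^p\lambda_ju_ju_j^\top,\qquad \lambda_1\ge\dots\ge\lambda_p>0 .$$

The *orbit* of $\Lambda$ is the set of these matrices as $U$ ranges over $O(p)$. Write

$$S=\frac1nXX^\top=\sum_{j=1}^p\hat\lambda_j\hat u_j\hat u_j^\top,\qquad \hat\lambda_1\ge\dots\ge\hat\lambda_p .$$

If $n<p$, the basis of the null space of $S$ is chosen uniformly at random. Fix $1\le k\le\min(n,p-1)$, and let $\Pi_k$ and $\hat\Pi_k$ be the projections onto the first $k$ population and sample eigenvectors.

An *estimator* $\tilde\Pi$ is any measurable, possibly randomized, rule whose values are orthogonal projections of rank $k$. It may depend on $\Lambda$ and on a target subspace.

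Let $w_1\ge\dots\ge w_p$ be weights that are not all equal and satisfy $w_i=w_j$ whenever $\lambda_i=\lambda_j$. With $W=\sum_jw_ju_ju_j^\top$, define the loss

$$L(\tilde\Pi,\Sigma)=\sum_{i\le k}w_i-\operatorname{tr}(\tilde\Pi W).$$

Two choices are standard.

- If $\lambda_k>\lambda_{k+1}$ and $w_i=1\{i\le k\}$, then $L=\frac12\|\tilde\Pi-\Pi_k\|_F^2$. We call this the *subspace loss*. It equals $k$ times one minus the squared similarity used in [11].
- If $w_i=\lambda_i$, then $L$ is the excess reconstruction error studied in [9, 17].

Let $R$ denote the expected loss. For fixed $\Lambda$, the risk of $\tilde\Pi$ relative to PCA is

$$\mathcal E(\tilde\Pi,U)=R(\tilde\Pi,U\Lambda U^\top)-R(\hat\Pi_k,U\Lambda U^\top).$$

We write $dU$ for the Haar probability measure, and $\bar{\mathbb E}$ for expectation when $U$ is drawn from it before the data are generated.

## 3. Finite-sample optimality of PCA

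### 3.1 Ordering of the eigenvector overlaps

Let $\mathbb S$ be the space of real symmetric $p\times p$ matrices with the Frobenius inner product. A map $G:\mathbb S\to\mathbb S$ is *equivariant* if $G(OYO^\top)=OG(Y)O^\top$ for all $O\in O(p)$. In that case $G(Y)$ commutes with every orthogonal matrix commuting with $Y$, so it acts as a scalar on each eigenspace of $Y$. If $y_1\ge\dots\ge y_p$ are the eigenvalues of $Y$, let $g_i(Y)$ be the scalar belonging to $y_i$. We call $G$ *ordered* if $g_1\ge\dots\ge g_p$ everywhere.

Put $W_0=\operatorname{diag}(w_1,\dots,w_p)$. For $B_0=\operatorname{diag}(b_1,\dots,b_p)$, define the equivariant map

$$F(Y)=\int UW_0U^\top\exp\{\operatorname{tr}(YUB_0U^\top)\}\,dU .$$

With $B_0=-\frac n2\Lambda^{-1}$, the posterior mean of $W$ under the Haar prior is a positive scalar multiple of $F(S)$. Hence

$$\bar{\mathbb E}[W\mid X]=\sum_{j=1}^p\mu_j\hat u_j\hat u_j^\top,\qquad \mu_j=\mathbb E_\Sigma\big[\hat u_j^\top W\hat u_j\mid\hat\lambda_1,\dots,\hat\lambda_p\big].\tag{1}$$

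The formula for $\mu_j$ holds for every $\Sigma$ in the orbit, because the joint law of the sample eigenvalues and $\hat u_j^\top W\hat u_j$ does not depend on $U$. Under the subspace loss, $\mu_j$ is the conditional mean squared overlap of $\hat u_j$ with the leading population eigenspace.

**Theorem 3.1.** *The following statements hold.*

*(i) If $b_1\ge\dots\ge b_p$, and $w_i=w_j$ whenever $b_i=b_j$, then $F$ is ordered.*

*(ii) In the model of Section 2, $\mu_1\ge\dots\ge\mu_p$. Moreover, $\mu_k>\mu_{k+1}$ almost surely.*

When $W$ is an affine function of $\Sigma^{-1}$, the ordering follows by exchanging two sample eigenvectors inside the integral. This covers spectra with two distinct eigenvalues, and it also underlies the results of Sheena and Takemura [12] for Stein's loss. In general the exchange fails, because $W$ and $-\Sigma^{-1}$ can rank two given directions in opposite ways.

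### 3.2 Leading eigenspaces

The ordering identifies PCA as the unique Bayes rule on every orbit. This gives our main result.

**Theorem 3.2.** *For every $n$, $p$, $k$, $\Lambda$ and $w$ as in Section 2, and every estimator $\tilde\Pi$,*

$$\int\mathcal E(\tilde\Pi,U)\,dU\ \ge\ \frac12\,\bar{\mathbb E}\Big[(\mu_k-\mu_{k+1})\,\|\tilde\Pi-\hat\Pi_k\|_F^2\Big].\tag{2}$$

*Consequently, the following statements hold.*

*(i) PCA is exactly minimax. For every union $\Theta$ of orbits,*

$$\inf_{\tilde\Pi}\sup_{\Sigma\in\Theta}R(\tilde\Pi,\Sigma)=\sup_{\Sigma\in\Theta}R(\hat\Pi_k,\Sigma).$$

*(ii) PCA is admissible on every such $\Theta$. More strongly, an estimator that differs from $\hat\Pi_k$ with positive probability has strictly larger risk somewhere on every orbit.*

*(iii) Every orthogonally equivariant estimator that differs from $\hat\Pi_k$ with positive probability has strictly larger risk at every $\Sigma$.*

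Thus every calculation of the risk of PCA is also a calculation of the minimax risk. Part (iii) applies to all methods that do not depend on a choice of basis, including the usual robust, distributed and resampling variants of PCA.

Inequality (2) can be summed over $k$. Estimating the nested sequence of leading eigenspaces jointly therefore produces no Stein effect either.

### 3.3 Further consequences

**Corollary 3.3.** *The following statements hold.*

*(i) For every $\Sigma$, the risk of $\hat\Pi_k$ is strictly decreasing in $n\ge k$.*

*(ii) Let $\hat W_\phi=\sum_j\phi_j\hat u_j\hat u_j^\top$ have finite Frobenius risk, where $\phi$ is a function of the sample eigenvalues. Let $\phi^\downarrow$ be the Euclidean projection of $\phi$ onto the nonincreasing sequences. Then*

$$\mathbb E_\Sigma\|\hat W_{\phi^\downarrow}-W\|_F^2\le\mathbb E_\Sigma\|\hat W_\phi-W\|_F^2-\mathbb E_\Sigma\|\phi-\phi^\downarrow\|^2 .$$

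*(iii) Consider Gaussian observations in an infinite-dimensional separable Hilbert space, with positive summable eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. If $k\le n$ and $\lambda_k>\lambda_{k+1}$, then $\hat\Pi_k$ is minimax under the subspace loss over all covariance operators with this spectrum.*

Part (iii) settles the minimax question of [16] in its original Hilbert-space form. With $W=\Sigma$, part (ii) shows that an eigenvalue shrinkage rule which does not preserve the order of the sample eigenvalues is inadmissible under Frobenius loss. The analogous statement for Stein's loss is due to [12].

## 4. The price of James–Stein shrinkage in high dimensions

We now use the subspace loss and the Gaussian case of the generalized spiked model in [11].

**Assumption 1.** The integers $m\ge k$ and $r\ge1$ are fixed, and the following conditions hold.

(a) $p/n\to\gamma\in(0,\infty)$.

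(b) The empirical distribution of $\lambda_{m+1},\dots,\lambda_p$ converges to a compactly supported law $H\ne\delta_0$, and $\lambda_{m+1}\to\max\operatorname{supp}H$.

(c) The spikes $\lambda_1>\dots>\lambda_m>\max\operatorname{supp}H$ are fixed, and $\psi'(\lambda_m)>0$, where $\psi(\lambda)=\lambda+\gamma\lambda\int t(\lambda-t)^{-1}dH(t)$.

(d) The target $\mathcal C\subset\mathbb R^p$ is a deterministic subspace of dimension $r$, with projection $P_{\mathcal C}$.

For $i\le m$, the limiting squared alignment of $\hat u_i$ with $u_i$ is $\rho_i^2=\lambda_i\psi'(\lambda_i)/\psi(\lambda_i)\in(0,1)$. It is estimated in [11] by

$$\hat\rho_i^{-2}=1+\frac{\tilde\lambda_i}{n-m}\sum_{j>m}\frac{\hat\lambda_j}{(\hat\lambda_i-\hat\lambda_j)^2},\qquad \tilde\lambda_i=\hat\lambda_i\Big(1+\frac1{n-m}\sum_{j>m}\frac{\hat\lambda_j}{\hat\lambda_i-\hat\lambda_j}\Big)^{-1}.\tag{3}$$

Let $\mathcal C_i=\mathcal C+\operatorname{span}\{\hat u_j:j\le m,\ j\ne i\}$, and set

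$$\tilde u_i=\hat u_i-\hat t_i(I-P_{\mathcal C_i})\hat u_i,\qquad \hat t_i=\min\Big\{1,\frac{1-\hat\rho_i^2}{1-\|P_{\mathcal C_i}\hat u_i\|^2}\Big\}.$$

The augmented James–Stein estimator $\Pi_k^{\rm JS}$ is the projection onto the span of $\tilde u_1,\dots,\tilde u_k$.

Write $U_m$ and $\hat U_m$ for the matrices of the first $m$ eigenvectors, with signs chosen so that $\langle\hat u_i,u_i\rangle\ge0$, and put $D=\operatorname{diag}(\rho_1,\dots,\rho_m)$. The next lemma restates results from Lemmas 2.1, 3.1 and 3.3, Theorem 3.5 and Appendix B.2 of [11].

**Lemma 4.1.** *Suppose Assumption 1 holds and $U_m^\top P_{\mathcal C}U_m\to A=[a_{ij}]$. Then $\hat\lambda_1,\dots,\hat\lambda_{m+1}$ converge in probability to distinct limits, and*

$$\theta:=\big((\hat\rho_i)_{i\le m},\ \hat U_m^\top U_m,\ \hat U_m^\top P_{\mathcal C}\hat U_m,\ \hat U_m^\top P_{\mathcal C}U_m\big)\xrightarrow{P}\theta_*:=\big((\rho_i)_{i\le m},\ D,\ DAD,\ DA\big).$$

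*The gain $\Gamma=\operatorname{tr}\{(\Pi_k^{\rm JS}-\hat\Pi_k)\Pi_k\}$ converges in probability to a constant*

$$\Gamma_*\ \ge\ \sum_{i\le k}\frac{a_{ii}(1-\rho_i^2)^2}{1-\rho_i^2a_{ii}} .$$

By Theorem 3.2, this gain cannot be free. Define the *price* of an estimator as $\sup_U\mathcal E(\tilde\Pi,U)$. We seek the smallest price compatible with a fixed gain on

$$\mathcal G_a=\{U:\operatorname{tr}(P_{\mathcal C}\Pi_k)\ge a\},\qquad 0<a<1,$$

the orientations for which the target is informative. Bickel [1] studied a trade-off of this kind for a normal mean.

For $\tau>0$, let $\Pi_k^\tau$ equal $\Pi_k^{\rm JS}$ if $\operatorname{tr}(P_{\mathcal C}\hat\Pi_k)>\tau$, and $\hat\Pi_k$ otherwise.

**Theorem 4.2.** *Suppose Assumption 1 holds, and fix $a\in(0,1)$.*

*(i) If $\mathcal E(\tilde\Pi,U)\le-\varepsilon<0$ on $\mathcal G_a$, then the price of $\tilde\Pi$ is at least $\varepsilon(1-a)^{p/2+o(p)}$.*

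*(ii) The price of $\Pi_k^{\rm JS}$ is at least $c/p$ for some $c>0$ and all large $p$.*

*(iii) Let $0<\tau<a\min_{i\le k}\rho_i^2$. The price of $\Pi_k^\tau$ is at most $e^{-cp}$ for some $c>0$ and all large $p$. Uniformly on $\mathcal G_a$, $\Pi_k^\tau=\Pi_k^{\rm JS}$ with probability tending to one, and*

$$\limsup_{p\to\infty}\sup_{U\in\mathcal G_a}\mathcal E(\Pi_k^\tau,U)\le-a\min_{i\le k}(1-\rho_i^2)^2 .$$

The smallest price of a fixed gain thus lies between $e^{-Cp}$ and $e^{-cp}$. The pretest reaches this range and keeps the entire limiting gain of [11] on $\mathcal G_a$. The bound on its price is uniform over all orientations, including those in which the target contains a competing eigenvector.

## 5. A Stein phenomenon for the second eigenvector

Theorem 3.2 concerns leading eigenspaces, and it does not extend to individual interior eigenvectors. Consider estimating $u_2$ by a unit vector $\tilde u$ under the loss $1-\langle\tilde u,u_2\rangle^2$. The parameter space consists of all positive definite $\Sigma$ whose second eigenvalue is simple.

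**Theorem 5.1.** *Let $n\ge p\ge2$.*

*(i) If $p\le3$, then $\hat u_2$ is admissible.*

*(ii) If $p\ge4$, there is an orthogonally equivariant and scale-invariant estimator, depending only on $(n,p)$ and the data, whose risk is strictly smaller than that of $\hat u_2$ at every $\Sigma$.*

The estimator in part (ii) uses no target. When $S$ is nearly a multiple of the identity, it occasionally reports a different sample eigenvector. The randomization can be drawn from $S^{-1/2}X$, which is independent of $S$.

The mechanism is a failure of analyticity, as in complete class theorems for exponential families [10]. For $p\ge4$, no nontrivial equivariant polynomial always has its largest eigenvalue in the second position. We convert this obstruction into a dominating rule by matching moments. The improvement is very small, so the result concerns admissibility and is not a practical recommendation.

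## 6. Discussion

For Gaussian data, Stein's paradox does not hold for leading eigenspaces. The asymptotic gains of [6, 11, 13] are real, and they come from the information in the target. In the proportional regime they can be obtained at an exponentially small cost in worst-case risk.

Several questions remain. Our losses are linear in the estimated projection, and we do not know whether PCA is also exactly minimax in operator norm. In infinite dimensions we prove minimaxity but not admissibility. The exact exponent in Theorem 4.2 is undetermined. Finally, we have not treated other interior eigenvectors, or the second eigenvector when $n<p$.

## Appendix A. Proofs and technical details

Throughout, $\Delta$ is the Euclidean Laplacian on $\mathbb S$, applied entrywise to matrix-valued maps. For an index set $\mathcal I$ whose eigenvalues are separated from the others, $P_{\mathcal I}(Y)$ is the corresponding spectral projection of $Y$. It is smooth in $Y$. The traceless subspace of $\mathbb S$ is denoted by $\mathbb S_0$.

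### A.1 Preliminary lemmas

**Lemma A.1.** *Let $G$ be smooth and equivariant, let $Y_0=\operatorname{diag}(y_1,\dots,y_p)$ have nonincreasing entries, and let $\mathcal I=\{l:y_l=y_i\}$. Near $Y_0$, put*

$$\bar g_{\mathcal I}=|\mathcal I|^{-1}\operatorname{tr}(P_{\mathcal I}G)=|\mathcal I|^{-1}\sum_{l\in\mathcal I}g_l .$$

*Then, at $Y_0$,*

$$|\mathcal I|^{-1}\operatorname{tr}(P_{\mathcal I}\Delta G)=\Delta\bar g_{\mathcal I}+\sum_{l\notin\mathcal I}\frac{g_l-g_i}{(y_l-y_i)^2}.$$

*Proof.* Use the orthonormal basis formed by the matrices $e_se_s^\top$ and $E_{sl}=(e_se_l^\top+e_le_s^\top)/\sqrt2$, $s<l$. The projection $P_{\mathcal I}$ is locally constant along each basis direction, except those with exactly one index in $\mathcal I$.

Fix $s\in\mathcal I$ and $l\notin\mathcal I$, and let $\partial$ denote differentiation along $E_{sl}$. Diagonalizing a $2\times2$ block gives

$$\partial P_{\mathcal I}=\frac{E_{sl}}{y_i-y_l},\qquad \partial^2P_{\mathcal I}=\frac{e_le_l^\top-e_se_s^\top}{(y_i-y_l)^2}.$$

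Differentiating the equivariance relation along rotations of the $(s,l)$ plane gives

$$\partial G=\frac{g_i-g_l}{y_i-y_l}\,E_{sl}.$$

Hence

$$2\operatorname{tr}(\partial P_{\mathcal I}\,\partial G)+\operatorname{tr}(G\,\partial^2P_{\mathcal I})=\frac{g_i-g_l}{(y_i-y_l)^2}.$$

Apply the product rule to $\Delta\operatorname{tr}(P_{\mathcal I}G)$, sum over $(s,l)$, and divide by $|\mathcal I|$. ∎

The next lemma is the key step: the heat flow preserves order.

**Lemma A.2.** *Let $G_0$ be smooth, compactly supported, equivariant and ordered. Let $G_t$ be its convolution with the Gaussian density on $\mathbb S$ proportional to $\exp(-\|Y\|_F^2/2t)$. Then $G_t$ is ordered for every $t>0$.*

*Proof.* Each $G_t$ is equivariant, and $2\partial_tG_t=\Delta G_t$. The functions $g_i(t,Y)=G_t(\operatorname{diag}(y))_{ii}$ are continuous. They tend to zero as $\|Y\|_F\to\infty$, uniformly for bounded $t$.

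Suppose $G_{t_1}$ is not ordered. Then

$$e^{-t}\{g_j(t,Y)-g_i(t,Y)\},\qquad 0\le t\le t_1,\quad Y\in\mathbb S,\quad i<j,$$

attains a positive maximum at some $(t_0,Y_0,i,j)$. We have $t_0>0$, and by equivariance we may take $Y_0=\operatorname{diag}(y_1,\dots,y_p)$. Since $g_j\ne g_i$, we have $y_i>y_j$.

Let $\mathcal I=\{l:y_l=y_i\}$, $\mathcal J=\{l:y_l=y_j\}$ and $h=\bar g_{\mathcal J}-\bar g_{\mathcal I}$. Near $Y_0$, the smooth function $h$ is an average of differences $g_{l'}-g_l$ with $l<l'$. It equals $g_j-g_i$ at $Y_0$. Thus $e^{-t}h$ has a local maximum over $t\le t_1$ at $(t_0,Y_0)$, and at this point

$$\Delta h\le0,\qquad \partial_th\ge h>0 .$$

On the other hand, Lemma A.1 gives

$$2\partial_th=\Delta h+\sum_{l\notin\mathcal J}\frac{g_l-g_j}{(y_l-y_j)^2}-\sum_{l\notin\mathcal I}\frac{g_l-g_i}{(y_l-y_i)^2}.$$

We check that each index $l$ makes a nonpositive contribution to the two sums. Maximality of $g_j-g_i$ implies $g_l\ge g_i$ for $l<j$, and $g_l\le g_j$ for $l>i$.

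- If $y_j\le y_l\le y_i$, then $g_i\le g_l\le g_j$, so each term that is present is nonpositive.
- If $y_l>y_i$, then $g_l\ge g_i$. Since $g_j>g_i$, the contribution is at most
$$(g_l-g_i)\{(y_l-y_j)^{-2}-(y_l-y_i)^{-2}\}\le0 .$$
- If $y_l<y_j$, then $g_l\le g_j$. Since $g_j>g_i$, the contribution is at most
$$(g_l-g_j)\{(y_l-y_j)^{-2}-(y_l-y_i)^{-2}\}\le0 .$$

Therefore $\partial_th\le0$, a contradiction. ∎

### A.2 Proofs for Section 3

*Proof of Theorem 3.1.* The matrix $W_0$ is a scalar matrix plus a nonnegative combination of the projections onto the first $l$ coordinates, over indices $l$ with $b_l>b_{l+1}$. For part (i), it suffices to treat one such projection.

Let $\omega_\epsilon$ be a smooth, conjugation-invariant probability density on $\mathbb S$, supported within distance $\epsilon$ of the orbit of $B_0$. For small $\epsilon$, we have $y_l>y_{l+1}$ on its support. Hence $G_0(Y)=\omega_\epsilon(Y)P_{\{1,\dots,l\}}(Y)$ satisfies the conditions of Lemma A.2, and $G_1$ is ordered.

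As $\epsilon\to0$, the density $\omega_\epsilon$ converges weakly to the law of $UB_0U^\top$. Thus $G_1(Y)$ converges to a positive constant times

$$\int UW_0U^\top e^{-\|Y-UB_0U^\top\|_F^2/2}\,dU=e^{-(\|Y\|_F^2+\|B_0\|_F^2)/2}F(Y).$$

This proves part (i). By (1), it also proves the weak inequalities in part (ii).

For strictness, consider the real analytic function

$$y\mapsto F(\operatorname{diag}y)_{kk}-F(\operatorname{diag}y)_{k+1,k+1},\qquad y\in\mathbb R^p .$$

The representation of $O(p)$ on $\mathbb S_0$ is absolutely irreducible. By Schur orthogonality, the linear term of this function is

$$\frac{y_k-y_{k+1}}{p\dim\mathbb S_0}\sum_{i<l}(w_i-w_l)(b_i-b_l).$$

The sum is positive, because $w_1>w_p$ forces $b_1>b_p$. Since $k\le n$, the function remains nonzero after setting $y_j=0$ for all $j>n$. Its zero set in the remaining variables is therefore Lebesgue null. The nonzero sample eigenvalues have a joint density, so $\mu_k>\mu_{k+1}$ almost surely. ∎

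*Proof of Theorem 3.2.* Put $q_j=\hat u_j^\top\tilde\Pi\hat u_j\in[0,1]$. Then

$$\sum_{j\le k}(1-q_j)=\sum_{j>k}q_j=\tfrac12\|\tilde\Pi-\hat\Pi_k\|_F^2 .$$

By (1) and Theorem 3.1,

$$\int\mathcal E(\tilde\Pi,U)\,dU=\bar{\mathbb E}\Big[\sum_{j\le k}\mu_j(1-q_j)-\sum_{j>k}\mu_jq_j\Big]\ge\bar{\mathbb E}\sum_{j>k}(\mu_k-\mu_j)q_j .\tag{4}$$

This implies (2).

The risk of PCA is constant on each orbit, and a supremum is at least an average. This gives part (i). All the laws of $X$ are mutually absolutely continuous, and $\mu_k>\mu_{k+1}$ almost surely. The right side of (2) is thus positive unless $\tilde\Pi=\hat\Pi_k$ almost surely, which gives part (ii). Part (iii) follows because an equivariant estimator also has constant risk on each orbit. ∎

*Proof of Corollary 3.3.* For part (i), regard PCA on the first $n$ observations as an equivariant estimator based on $n+1$ observations. It differs from PCA on the full sample with positive probability, for instance when $x_{n+1}$ is large and nearly orthogonal to it. Apply Theorem 3.2(iii).

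For part (ii), equation (1) shows that the risk of $\hat W_\phi$ equals $\mathbb E\|\phi-\mu\|^2$ plus a term not involving $\phi$. The vector $\mu$ lies in the convex cone of nonincreasing sequences. Hence

$$\|\phi^\downarrow-\mu\|^2\le\|\phi-\mu\|^2-\|\phi-\phi^\downarrow\|^2 .$$

For part (iii), fix an orthonormal basis and $p>k$. Consider the covariances $U\operatorname{diag}(\lambda_1,\dots,\lambda_p)U^\top\oplus\operatorname{diag}(\lambda_{p+1},\dots)$, $U\in O(p)$. The coordinates beyond $p$ are independent of the others and have a known law, so they act as external randomization.

The loss depends on $\tilde\Pi$ only through its compression $Q$ to the first $p$ coordinates, and $0\preceq Q\preceq I$, $\operatorname{tr}Q\le k$. Since the $\mu_j$ are nonnegative and ordered,

$$\sum_j\mu_j\hat u_j^\top Q\hat u_j\le\sum_{j\le k}\mu_j .$$

The maximal risk of $\tilde\Pi$ is therefore at least the risk $R_p$ of PCA in dimension $p$.

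Take $U=I$ and let $p\to\infty$. The compressed sample covariance converges to $S$ in operator norm. The $n\times n$ Gram matrix of the observations has a density, so $\hat\lambda_k>\hat\lambda_{k+1}$ almost surely. The PCA projections therefore converge. By bounded convergence, $R_p$ tends to the constant risk of PCA in the full space. ∎

### A.3 Proofs for Section 4

*Proof of Theorem 4.2(i).* Let $\beta$ be the Haar measure of $\mathcal G_a$. By (2), the price is nonnegative and

$$0\le\int\mathcal E\,dU\le-\varepsilon\beta+\sup_U\mathcal E .$$

For a unit vector $v\in\mathcal C$, the set $\mathcal G_a$ contains $\{\langle u_1,v\rangle^2\ge a\}$. Hence

$$\beta\ge\mathbb P\{\operatorname{Beta}(\tfrac12,\tfrac{p-1}2)\ge a\}=(1-a)^{p/2+o(p)} .\qquad∎$$

*Proof of Theorem 4.2(ii).* We bound the right side of (4). By Lemma 4.1 and bounded convergence, $\mu_k\to\rho_k^2$ in probability. Since $\sum_j\mu_j=k$, Theorem 3.1 gives $\mu_j\le k/j$. Fix an integer $J\ge\max(m,4k/\rho_k^2)$. There is then an event, determined by the sample eigenvalues and of probability tending to one, on which

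$$\mu_k-\mu_j\ge\rho_k^2/2\quad(j>J),\qquad \hat t_1\ge1-\hat\rho_1^2\ge(1-\rho_1^2)/2 .$$

Put $v=P_{\mathcal C_1}\hat u_1$. Since $\|\tilde u_1\|\le1$, for $j>m$ we have

$$q_j\ge\langle\hat u_j,\tilde u_1\rangle^2=\hat t_1^2\langle\hat u_j,v\rangle^2 .$$

Also $v\perp\hat u_2,\dots,\hat u_m$ and $\langle v,\hat u_1\rangle=\|v\|^2$.

Under $\bar{\mathbb E}$, the sample eigenbasis is Haar distributed and independent of the eigenvalues. Conditioning on $\hat u_1,\dots,\hat u_m$ gives

$$\bar{\mathbb E}\sum_{j>J}\langle\hat u_j,v\rangle^2=\frac{p-J}{p-m}\,\bar{\mathbb E}\big[\|v\|^2-\|v\|^4\big].$$

Conditioning on $\hat u_2,\dots,\hat u_m$ shows that $\|v\|^2\sim\operatorname{Beta}(r/2,(p-m+1-r)/2)$. The last display is therefore asymptotic to $r/p$. All terms in (4) are nonnegative, so the claim follows. ∎

*Proof of Theorem 4.2(iii).* First consider any sequence of orientations along which $U_m^\top P_{\mathcal C}U_m$ converges to some $A$.

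We claim that for every small $\eta>0$ there is $c>0$ such that, eventually,

$$\mathbb P(\|\theta-\theta_*\|>\eta)\le e^{-cp}.\tag{5}$$

Write $X=U\Lambda^{1/2}Z$. For suitable constants $C,g>0$, Lemma 4.1 shows that the following set has probability tending to one:

$$E=\Big\{Z:\ \|\theta-\theta_*\|\le\eta/2,\quad \|Z\|\le C\sqrt n,\quad \min_{i\le m}(\hat\lambda_i-\hat\lambda_{i+1})\ge g\Big\}.$$

If $Z\in E$ and $\|Z'-Z\|_F\le\delta\sqrt n$ with $\delta\le1$, then $\|S'-S\|\le\lambda_1(2C+1)\delta$. By Weyl's inequality, every sample eigenvalue moves by $O(\delta)$. By the Davis–Kahan theorem [18], so do $\hat u_1,\dots,\hat u_m$. Their signs are unaffected for small $\delta$, because $\rho_i>0$. The gap condition and (3) show that each $\hat\rho_i$ also moves by $O(\delta)$. The implied constants do not depend on $p$.

Thus $\|\theta-\theta_*\|\le\eta$ on the $\delta\sqrt n$-neighborhood of $E$, for a fixed small $\delta$. By Gaussian isoperimetry [7], this neighborhood has probability at least $1-e^{-\delta^2n/2}$ once $\mathbb P(E)\ge1/2$. This proves (5).

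Next, $\Gamma$ is a fixed function of $\theta$ that is continuous at $\theta_*$. Indeed, each $\tilde u_i$ is a linear combination of the vectors $\hat u_j$ and $P_{\mathcal C}\hat u_j$, $j\le m$. Their inner products with one another and with the $u_l$ are determined by $\theta$. Computing $\Gamma$ requires inverting two kinds of matrices, and both are nonsingular at $\theta_*$.

- The vectors $(I-P_{\mathcal C})\hat u_j$ have limiting Gram matrix $I-DAD\succeq I-D^2\succ0$.
- We have $\langle\tilde u_i,\hat u_i\rangle\ge\hat\rho_i^2$, and $\langle\tilde u_i,\hat u_j\rangle=0$ for the other $j\le m$. So the Gram matrix of the $\tilde u_i$ is at least $\operatorname{diag}(\hat\rho_i^4)$.

In particular, $\Gamma(\theta_*)=\Gamma_*$.

The test statistic $T_0=\operatorname{tr}(P_{\mathcal C}\hat\Pi_k)$ is also a continuous function of $\theta$, with limit $\sum_{i\le k}\rho_i^2a_{ii}$. If this limit is zero, it is below $\tau$. Otherwise $\Gamma_*>0$ by Lemma 4.1. In both cases, the event $\{T_0>\tau,\ \Gamma<0\}$ excludes a neighborhood of $\theta_*$. By (5),

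$$\mathcal E(\Pi_k^\tau,U)=-\mathbb E\big[\Gamma\,1\{T_0>\tau\}\big]\le k\,\mathbb P(T_0>\tau,\ \Gamma<0)\le ke^{-cp}.$$

If the price were not exponentially small, there would be a subsequence of orientations with $\mathcal E\ge e^{-o(p)}$. By compactness, $U_m^\top P_{\mathcal C}U_m$ would converge along a further subsequence, contradicting the last display.

Finally, on $\mathcal G_a$ every subsequential limit satisfies $\sum_{i\le k}a_{ii}\ge a$. Then the limit of $T_0$ exceeds $\tau$, and $\Gamma_*\ge a\min_{i\le k}(1-\rho_i^2)^2$. The same subsequence argument and bounded convergence give the remaining assertions. ∎

### A.4 Proofs for Section 5

We need two facts about equivariant polynomial maps $\mathbb S_0\to\mathbb S_0$. As in Section 3.1, a lower-case letter with subscript $i$ denotes the eigenvalue of the map on the $i$th eigenspace of its argument.

**Lemma A.3.** *For $p\ge3$, there are $N$, $c>0$ and an equivariant polynomial $\Phi^*$ of degree at most $N$ such that $\phi_2^*(B)\ge c\|B\|_F^N$ for all small $B\in\mathbb S_0$.*

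*Proof.* Let $B$ have eigenvalues $b_1\ge\dots\ge b_p$ and characteristic polynomial $\chi$. The matrix $V=\chi'(B)$ is an equivariant polynomial in $B$, with eigenvalues $v_i=\prod_{l\ne i}(b_i-b_l)$. Put $x=-v_2$. Comparing factors gives

$$0\le x\le v_1,\qquad v_1\ge(b_1-b_2)^{p-1}.$$

Fix an odd $q\ge p$, let $N=(p-1)(2q+2)+1$, and define the traceless map

$$\Phi^*(B)=\big\{V^{q+1}\operatorname{tr}V^q-V^q\operatorname{tr}V^{q+1}\big\}+\big\{(\operatorname{tr}V^{2q+2})I-pV^{2q+2}\big\}+\|B\|_F^{N-1}B .$$

The first bracket contributes $\sum_l(v_2v_l)^q(v_2-v_l)$ to $\phi_2^*$. The term $l=1$ is at least $2x^{2q+1}$. A term can be negative only if $v_l=-sx$ with $0<s<1$, and it then equals

$$-s^q(1-s)x^{2q+1}\ge-\frac{x^{2q+1}}{q+1}.$$

The first bracket therefore contributes at least $x^{2q+1}$. The second contributes at least $v_1^{2q+2}-px^{2q+2}$. For small $B$ we have $px\le1$, so

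$$\phi_2^*(B)\ge(b_1-b_2)^{N-1}+\|B\|_F^{N-1}b_2 .$$

Since $B$ is traceless, $b_1\ge\|B\|_F/(2p)$. If $b_1-b_2\le\|B\|_F/(4p)$, the second term is at least $\|B\|_F^N/(4p)$. Otherwise the right side is at least $(4p)^{1-N}\|B\|_F^{N-1}-\|B\|_F^N$, which exceeds $\|B\|_F^N$ for small $B$. ∎

**Lemma A.4.** *Let $p\ge4$. If an equivariant polynomial $\Psi:\mathbb S_0\to\mathbb S_0$ satisfies $\psi_2\ge\psi_i$ for all $i$ in a neighborhood of zero, then $\Psi=0$.*

*Proof.* For $y\in\mathbb R^p$, not necessarily ordered, let $f(y)$ be the diagonal of $\Psi(\operatorname{diag}(y)-\bar yI)$, where $\bar y$ is the mean of $y$. The map $f$ is polynomial and permutation equivariant, and its entries sum to zero. For small $y$ with distinct entries, $f$ is maximal at the position of the second largest entry.

Suppose $\Psi\ne0$. Then $f_1-f_2$ is not the zero polynomial. Write

$$y=(t+x_1,\ t+x_2,\ t+x_3,\ z_4,\dots,z_p),\qquad x_1+x_2+x_3=0 .$$

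Let $\eta=(\eta_1,\eta_2,\eta_3)$ be the lowest nonzero homogeneous part in $x$ of $(f_s-(f_1+f_2+f_3)/3)_{s\le3}$, and let $d$ be its degree. Its entries sum to zero, and it is equivariant under permutations of the first three indices.

For $(t,z)$ in a dense open set, $\eta$ is a nonzero polynomial in $x$. We choose small points $(t,z)$ in this set with distinct coordinates. Scaling $x$ to zero transfers the inequalities among $f_1,f_2,f_3$ to $\eta$. Take $x_1>x_2>x_3$.

First choose all $z_l<t$. The second largest entry of $y$ is in position 2, both for $x$ and for $-x$. So $\eta_2$ is maximal at both points. If $d$ were odd, $\eta_2(x)$ would also be minimal, and $\eta$ would vanish on an open set. Hence $d$ is even.

Now choose exactly one $z_l>t$, which is possible because $p\ge4$. Then $\eta_1(x)\ge\eta_3(x)$ and $\eta_3(-x)\ge\eta_1(-x)$. Since $d$ is even, $\eta_1=\eta_3$ on an open set, and hence for all $x$. By permutation equivariance, all three entries are equal. They sum to zero, so $\eta=0$, a contradiction. ∎

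*Proof of Theorem 5.1(ii).* Define the traceless matrices

$$T=\frac{pS}{\operatorname{tr}S}-I,\qquad B=\frac Ip-\frac{\Sigma^{-1}}{\operatorname{tr}\Sigma^{-1}} .$$

They have the same ordered eigenvectors as $S$ and $\Sigma$, respectively, and $0<\|B\|_F<1$. Integrating the scale out of the Wishart density [8] shows that $T$ has density

$$c(\Sigma)\,h(T)\,(1-\operatorname{tr}BT)^{-\nu},\qquad h(T)=\det(I+T)^{(n-p-1)/2},\qquad \nu=np/2,$$

on $\{T\in\mathbb S_0:I+T\succ0\}$, where $c(\Sigma)>0$.

Let $\omega_i$, $i\ne2$, be bounded, nonnegative, conjugation-invariant functions on the unit ball of $\mathbb S_0$. With $v_i(T)$ denoting the ordered eigenvectors of $T$, put

$$K(T)=\sum_{i\ne2}\omega_i(T)(v_iv_i^\top-v_2v_2^\top),\qquad \Phi_\omega(B)=\int_{\|T\|_F\le1}K(T)(1-\operatorname{tr}BT)^{-\nu}\,dT .$$

The map $\Phi_\omega$ is equivariant, traceless and analytic for $\|B\|_F<1$. Its homogeneous part of degree $d$ is

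$$\frac{(\nu)_d}{d!}\int K(T)(\operatorname{tr}BT)^d\,dT,$$

where $(\nu)_d>0$ is the rising factorial.

Take $N$ from Lemma A.3. Let $\mathcal P$ be the space of equivariant polynomials $\mathbb S_0\to\mathbb S_0$ of degree at most $N$. As $\omega$ varies, the degree-$N$ Taylor polynomials of $\Phi_\omega$ form a convex cone in $\mathcal P$. We claim that this cone is all of $\mathcal P$.

Equip $\mathcal P$ with the Fischer inner product $\langle\Psi,\Phi\rangle=\sum_\alpha\Psi^\alpha(\partial)\Phi^\alpha(0)$, where both arguments and values are expressed in orthonormal coordinates. If the cone were proper, some nonzero $\Psi=\sum_d\Psi_d\in\mathcal P$, written in homogeneous parts, would have nonpositive inner product with all its elements.

We have $\Psi_d(\partial_B)(\operatorname{tr}BT)^d=d!\,\Psi_d(T)$. Put $\tilde\Psi=\sum_d(\nu)_d\Psi_d$, which is nonzero. The condition becomes

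$$\int\operatorname{tr}\{K(T)\tilde\Psi(T)\}\,dT=\sum_{i\ne2}\int\omega_i(\tilde\psi_i-\tilde\psi_2)\,dT\le0\quad\text{for all }\omega .$$

Then $\tilde\psi_2\ge\tilde\psi_i$ throughout the unit ball, contrary to Lemma A.4. This proves the claim.

Choose $\omega$ so that the Taylor polynomial is $\Phi^*$. The remainder is $O(\|B\|_F^{N+1})$. By Lemma A.3, there is $\epsilon\in(0,1/2)$ such that

$$u_2^\top\Phi_\omega(\epsilon B)u_2>0\qquad\text{whenever }0<\|B\|_F<1 .\tag{6}$$

Define the estimator as follows. If $\|T\|_F\le\epsilon$, report $\hat u_i$, $i\ne2$, with probability $\kappa\,\omega_i(T/\epsilon)/h(T)$. In all other cases, report $\hat u_2$. Since $h$ is bounded away from zero on this ball, the probabilities sum to at most one for a small constant $\kappa>0$.

After the substitution $T\mapsto\epsilon T$, the risk of $\hat u_2$ minus the risk of this estimator equals

$$c(\Sigma)\,\kappa\,\epsilon^{\dim\mathbb S_0}\;u_2^\top\Phi_\omega(\epsilon B)u_2 .$$

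By (6), this is positive for every $\Sigma$ in the parameter space. ∎

*Proof of Theorem 5.1(i).* For $p=2$, estimating $u_2$ is equivalent to estimating $u_1$, and Theorem 3.2(ii) applies.

Let $p=3$. Take $\Sigma^{-1}=I-\epsilon B$, where $B=u_1u_1^\top-u_3u_3^\top$ and $U$ is Haar distributed. Let $S_0$ be the traceless part of $S$. The averaged risk of $\hat u_2$ minus that of any estimator $\tilde u$ is

$$(1-\epsilon^2)^{n/2}\,\mathbb E_I\operatorname{tr}\Big[(\tilde u\tilde u^\top-\hat u_2\hat u_2^\top)\int u_2u_2^\top e^{\epsilon n\operatorname{tr}(BS_0)/2}\,dU\Big].\tag{7}$$

Expand the integral in $\epsilon$. The constant term is scalar and does not contribute. The linear term vanishes by the symmetry $u_1\leftrightarrow u_3$.

Given $u_2=u$, the mean of $(\operatorname{tr}BS_0)^2$ is half the squared eigenvalue gap of the compression of $S_0$ to $u^\perp$. This equals

$$\operatorname{tr}S_0^2-2u^\top S_0^2u+\tfrac12(u^\top S_0u)^2 .$$

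For $u$ uniform on the sphere in $\mathbb R^3$,

$$\mathbb E[uu^\top(u^\top S_0^2u)]=\frac{(\operatorname{tr}S_0^2)I+2S_0^2}{15},\qquad \mathbb E[uu^\top(u^\top S_0u)^2]=\frac{2(\operatorname{tr}S_0^2)I+8S_0^2}{105}.$$

Hence $\int u_2u_2^\top(\operatorname{tr}BS_0)^2dU$ is a scalar matrix minus $\frac8{35}S_0^2$. Since $S$ has exponential moments, (7) equals

$$-\frac{n^2\epsilon^2}{35}\,\mathbb E_I\big[\tilde u^\top S_0^2\tilde u-\hat u_2^\top S_0^2\hat u_2\big]+O(\epsilon^3).$$

Among three distinct numbers summing to zero, the middle one has strictly the smallest absolute value. Thus $\pm\hat u_2$ are almost surely the only minimizers of $v^\top S_0^2v$ on the sphere. Unless $\tilde u=\pm\hat u_2$ almost surely, (7) is negative for small $\epsilon$, and $\tilde u$ does not dominate $\hat u_2$. ∎
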